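\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\define}[1]{{\bf \boldmath{#1}}}
\newcommand{\maps}{\colon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\FinSet}{\mathsf{FinSet}}
\newcommand{\FinVect}{\mathsf{FinVect}}
\newcommand{\MMark}{\mathbb{M}\mathbf{ark}}
\newcommand{\LLinRel}{\mathbb{L}\mathbf{inRel}}
\newcommand{\CCsp}{\mathbb{C}\mathbf{sp}}
\renewcommand{\theenumi}{\roman{enumi}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Black-boxing open Markov processes with projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
An `open' Markov process exchanges probability with its surroundings through
input and output states. Its `black-boxing' is the linear relation that its
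steady states impose on the probabilities and flows at these states. Baez and
Courser proved that black-boxing is a symmetric monoidal double functor: it
respects composition, tensoring and coarse-graining. We give a shorter and
more elementary proof, which includes the construction of the double
categories involved. We describe an open Markov process by three operators:
its generator and the projections onto its inputs and outputs. A morphism is
then just a map of states intertwining all three. Black-boxing preserves
composition because a vector supported on each of two sets is supported on
their intersection.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

In a continuous-time Markov process, probability moves among finitely many
states at fixed rates. Here is one with three states:
\[
\begin{tikzcd}[column sep=large]
a \arrow[r,"2"] & b \arrow[r,"3"] & c.
\end{tikzcd}
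\]
To make it `open', feed in probability at $a$ at a rate $I$ and remove it at
$c$ at a rate $O$. We can regard the result as two smaller open processes, one
on $\{a,b\}$ and one on $\{b,c\}$, joined at $b$. Let us write the condition
for a vector $w = (w_a,w_b,w_c)$ to be constant in time, with the terms
belonging to the first piece on the left and those belonging to the second on
the right:
\[
\left[\begin{array}{c} I - 2w_a \\ 2w_a \\ 0 \end{array}\right]
\;=\;
\left[\begin{array}{c} 0 \\ 3w_b \\ O - 3w_b \end{array}\right].
\]
The left side vanishes off the first piece and the right side vanishes off the
second, so their common value is concentrated at $b$. This value is the flow
from one piece to the other, and with this flow each piece is in a steady state
of its own. As we shall see, the general case needs no further idea.

Baez and Courser \cite{BC} organized open Markov processes into a symmetric
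monoidal double category $\MMark$. Its horizontal composition joins processes
end to end, its tensor product is disjoint union, and its 2-morphisms include
the `coarse-grainings', which merge states in a way consistent with the
dynamics. Their main result \cite[Thm.\ 5.5]{BC} says that recording the
boundary values of steady states, or `black-boxing', is a symmetric monoidal
double functor
\[  \blacksquare \maps \MMark \to \LLinRel \]
to a double category of linear relations. We reprove this result in full,
assuming none of the lemmas or theorems of that paper.

The paper runs as follows. In Section \ref{sec:open} we recall open Markov
processes and rewrite their definition using subsets and projections. In
Section \ref{sec:morphisms} we show that the conditions defining a morphism,
two pullback squares and an equation, are three equations of the same form. In
Section \ref{sec:double} we use this to construct $\MMark$. In Section
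\ref{sec:black} we prove the main result, Thm.\ \ref{thm:main}.

Let us compare the earlier arguments. The hardest step in \cite{BC} is that
black-boxing preserves composition \cite[Lemma 5.4]{BC}. Its proof, adapted
from work of Baez and Pollard on reaction networks \cite{BP}, establishes two
inclusions separately. To find the flow between the pieces, it carries a
pushout of sets to a pushout of vector spaces, rewrites this as a coequalizer,
and identifies a kernel with an image. That argument does not need the input
and output maps to be injective. But in $\MMark$ they always are, and then the
flow is given by a formula and both inclusions can be read from one equation.
The construction of $\MMark$ in \cite{BC} also uses the fact that finite sets
form an adhesive category, to glue pullback squares, and then a
Beck--Chevalley lemma, to glue the equations for the generators
\cite[Lemmas 4.2, 4.3]{BC}. Here a single check on basis vectors does both jobs.

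The theorem is also presented in Courser's thesis \cite[Sec.\ 6.6]{CourserThesis},
and Hansen and Shulman \cite{HS} deduce from it the bicategorical version
conjectured in \cite{BC}. Black-boxing for Markov processes goes back to Baez,
Fong and Pollard \cite{BFP}. Fong and Sarazola \cite{FS} gave a streamlined
construction of the functor of \cite{BP}. It rests on their theory of decorated
corelations and Kan extensions, and it concerns ordinary categories, so
coarse-graining does not appear. A recent preprint \cite{TwoSided} studies
coarse-grainings by way of a general `two-sided double category of elements'.
We need none of this machinery.

Several ingredients below are borrowed. The definitions are those of \cite{BC}.
So are the gluing of two steady states into one function, the calculation in
Lemma \ref{lem:black-morphisms}, and the ideas of inheriting coherence laws
from cospans and of using the uniqueness of 2-morphisms in $\LLinRel$. One
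direction of Lemma \ref{lem:intertwine} is the special case of the
Beck--Chevalley lemma in which two of the maps are inclusions. The argument by
supports is the familiar one behind the Mayer--Vietoris sequence. Our
contribution is to show that these elementary facts are enough.

\subsection*{Notation and Terminology}

Double categories are pseudo double categories, and monoidal functors are
strong. For symmetric monoidal double categories and double functors we use the
definitions of \cite{HS,Shulman}. A 2-morphism is `globular' if its two
vertical sides are identities. We write $\FinSet$ for the category of finite
sets and $\FinVect$ for that of finite-dimensional real vector spaces.

\section{Open Markov processes and projections}
\label{sec:open}

For a finite set $X$, the space $\R^X$ of real functions on $X$ has a standard
basis $(e_x)_{x \in X}$. A map $f \maps X \to Y$ gives linear maps
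$f_* \maps \R^X \to \R^Y$ and $f^* \maps \R^Y \to \R^X$, with
$f_* e_x = e_{f(x)}$ and $f^* v = v \circ f$. An operator on $\R^X$ is
\define{infinitesimal stochastic} if its matrix has nonnegative entries off the
diagonal and every column sums to zero.

\begin{defn}
An \define{open Markov process} $M$ from $S$ to $T$, written
$S \stackrel{i}{\to} (X,H) \stackrel{o}{\leftarrow} T$, is a pair of injections
$i,o$ of finite sets together with an infinitesimal stochastic operator $H$ on
$\R^X$, its \define{generator}. The images of $i$ and $o$ may overlap.
\end{defn}

\begin{defn}
\label{defn:black}
A \define{steady state} of $M$ is a triple
$(v,I,O) \in \R^X \oplus \R^S \oplus \R^T$ with $Hv + i_* I - o_* O = 0$. The
\define{black-boxing} of $M$ is the linear subspace
\[ \blacksquare(M) = \{ (i^*v, I, o^*v, O) : (v,I,O) \textrm{ is a steady state} \}
\subseteq \R^S \oplus \R^S \oplus \R^T \oplus \R^T . \]
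\end{defn}

For $A \subseteq X$, we view $\R^A$ as the subspace of $\R^X$ consisting of
functions that vanish outside $A$. Thus
\begin{equation}
\label{eq:intersection}
\R^A \cap \R^B = \R^{A \cap B}.
\end{equation}
Let $P_A \maps \R^X \to \R^X$ be the projection onto $\R^A$ that sets the other
coordinates to zero. An operator $K$ on $\R^A$ has an \define{extension by zero}
to $\R^X$, namely $w \mapsto K P_A w$. We call this $K$ as well; its values
still lie in $\R^A$.

From now on we identify the inputs $S$ and the outputs $T$ of an open Markov
process with their images in $X$, each along its own injection. This only
relabels coordinates. It turns $i_*, o_*$ into inclusions and $i^*, o^*$ into
$P_S, P_T$, so that
\begin{equation}
\label{eq:black}
\blacksquare(M) = \{ (P_S v, I, P_T v, O) : \;
v \in \R^X, \; I \in \R^S, \; O \in \R^T, \;\; I + Hv = O \}.
\end{equation}

There are three basic constructions.
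\begin{enumerate}
\item Given $M = (S \to (X,H) \leftarrow T)$ and $N = (T \to (Y,G) \leftarrow U)$,
let $Z$ be the pushout $X +_T Y$. As $T$ injects into both $X$ and $Y$, the
pushout identifies the two copies of each point of $T$ and nothing else. So the
canonical maps $j \maps X \to Z$ and $k \maps Y \to Z$ are injections, and
treating them as inclusions we have
\[   X \cup Y = Z, \qquad X \cap Y = T . \]
The \define{composite} $M \odot N$ is $S \to (Z, H+G) \leftarrow U$. Here $H$
and $G$ are extended by zero, so $H + G$ is the operator $j_* H j^* + k_* G k^*$
of \cite{BC}.
\item The \define{tensor product} $M_1 + M_2$ of processes
$M_n = (S_n \to (X_n,H_n) \leftarrow T_n)$ is the disjoint union
$S_1 + S_2 \to (X_1 + X_2, H_1 + H_2) \leftarrow T_1 + T_2$. Again the
generators are extended by zero, so $H_1 + H_2$ is their direct sum.
\item The \define{identity} $u(S)$ is $S \to (S,0) \leftarrow S$, with both
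injections equal to $1_S$.
\end{enumerate}
These are open Markov processes, since sums and extensions by zero of
infinitesimal stochastic operators are infinitesimal stochastic.

\section{Morphisms as intertwiners}
\label{sec:morphisms}

We say that a map $p \maps X \to X'$ \define{intertwines} an operator $K$ on
$\R^X$ with an operator $K'$ on $\R^{X'}$ if $p_* K = K' p_*$. When $p$ is onto
and the operators are generators, this says that $K'$ is obtained by lumping
together the states in each fiber of $p$. For open processes, Baez and Courser
add a condition at the inputs and outputs.

\begin{defn}
A \define{morphism} from $M = (S \to (X,H) \leftarrow T)$ to
$M' = (S' \to (X',H') \leftarrow T')$ is a diagram of finite sets
\[
\begin{tikzcd}
S \arrow[r] \arrow[d,"f"'] & X \arrow[d,"p"] & T \arrow[l] \arrow[d,"g"] \\
S' \arrow[r] & X' & T' \arrow[l]
\end{tikzcd}
\]
in which both squares are pullbacks and $p$ intertwines $H$ with $H'$.
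\end{defn}

The added condition is of the same kind as the original one:

\begin{lem}
\label{lem:intertwine}
The morphisms from $M$ to $M'$ are precisely the maps $p \maps X \to X'$ such that
\[  p_* P_S = P_{S'} p_*, \qquad p_* H = H' p_*, \qquad p_* P_T = P_{T'} p_* , \]
with $f$ and $g$ the restrictions of $p$.
\end{lem}

\begin{proof}
The left square is a pullback if and only if $S = p^{-1}(S')$ and $f$ is the
restriction of $p$. Now $p_* P_S e_x$ is $e_{p(x)}$ if $x \in S$ and zero
otherwise, while $P_{S'} p_* e_x$ is $e_{p(x)}$ if $p(x) \in S'$ and zero
otherwise. So $S = p^{-1}(S')$ if and only if $p_* P_S = P_{S'} p_*$. The same
goes for the right square.
\end{proof}

\section{The double category of open Markov processes}
\label{sec:double}

We start from a standard fact about finite sets, in which Markov processes play
no part; see \cite[Sec.\ 4]{Courser}, or \cite[Thm.\ 2.3]{Patterson} and the
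remark following it.

\begin{prop}
\label{prop:cospans}
Finite sets, functions, cospans and maps of cospans form a symmetric monoidal
double category $\CCsp$, with horizontal composition given by pushout and
tensor product by disjoint union. Its \define{constraints} (associators,
unitors, braiding, and the isomorphisms interchanging the tensor product with
composites and identities) are the canonical bijections between colimits.
\end{prop}

To equip these cospans with generators, the main thing to check is that
morphisms can be placed end to end.

\begin{lem}
\label{lem:horizontal}
Let $M \odot N$ and $M' \odot N'$ be composites, with state sets $Z = X \cup Y$
and $Z' = X' \cup Y'$. If two morphisms $p \maps M \to M'$ and
$q \maps N \to N'$ agree on $T$, then the map $r \maps Z \to Z'$ restricting to
$p$ and $q$ is a morphism $M \odot N \to M' \odot N'$.
\end{lem}

\begin{proof}
Since $q^{-1}(T') = T$, the map $r$ sends $Z \setminus X = Y \setminus T$ into
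$Y' \setminus T' = Z' \setminus X'$. Hence, if $p$ intertwines $K$ with $K'$,
then $r$ intertwines their extensions by zero: the equation
$r_* K e_z = K' r_* e_z$ is the hypothesis when $z \in X$, and reads $0 = 0$
otherwise. By symmetry the same holds for $q$. So $r$ intertwines $P_S$, $H+G$
and $P_U$ with their primed counterparts, and Lemma \ref{lem:intertwine} applies.
\end{proof}

\begin{thm}
\label{thm:mark}
There is a symmetric monoidal double category $\MMark$ whose objects are finite
sets, whose vertical 1-morphisms are functions, whose horizontal 1-cells are
open Markov processes and whose 2-morphisms are their morphisms. Its operations
on processes are $\odot$, $+$ and $u$. Its constraints and its operations on
2-morphisms are those of $\CCsp$.
\end{thm}

\begin{proof}
The equations in Lemma \ref{lem:intertwine} hold for identity maps and are
preserved by composition of maps and by disjoint union. Any map
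$f \maps S \to S'$ is a morphism $u(S) \to u(S')$, since the three operators are
then $1$, $0$ and $1$. Together with Lemma \ref{lem:horizontal}, this shows that
all the operations of $\CCsp$ lift.

The two ends of a constraint are assembled from the same processes
$M_1, \dots, M_n$, and possibly some identities. At each end the generator is
$H_1 + \cdots + H_n$, with $H_m$ extended by zero from the copy of $X_m$. The
constraint is a bijection that matches these copies, and matches inputs with
inputs and outputs with outputs. So it and its inverse are morphisms. Finally,
every axiom is an equation between functions or maps of cospans, which holds by
Prop.\ \ref{prop:cospans}.
\end{proof}

\section{Black-boxing as a double functor}
\label{sec:black}

The double category $\LLinRel$ has $\FinVect$ as its category of objects and
vertical 1-morphisms. A horizontal 1-cell from $V$ to $W$ is a linear subspace
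$R \subseteq V \oplus W$. These compose as relations, with the diagonals as
identities:
\[  Q \circ R = \{ (a,c) : (a,b) \in R \textrm{ and } (b,c) \in Q
\textrm{ for some } b \} . \]
A square
\[
\begin{tikzcd}
V \arrow[r,"R"] \arrow[d,"f"'] & W \arrow[d,"g"] \\
V' \arrow[r,"R'"'] & W'
\end{tikzcd}
\]
is filled by one 2-morphism if $(f \oplus g) R \subseteq R'$, and by none
otherwise. Consequently:
\begin{itemize}
\item[$(*)$] Two 2-morphisms from $R$ to $R'$ are equal as soon as their
vertical sides are equal.
\end{itemize}
The condition $(f \oplus g) R \subseteq R'$ is preserved by pasting squares in
either direction and by direct sums. Direct sums of relations commute with
composites and identities, and the associator, unitors and braiding of
$(\FinVect,\oplus)$ carry a direct sum of relations onto the correspondingly
rearranged one. By $(*)$ all the axioms reduce to those of $(\FinVect,\oplus)$,
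so $\LLinRel$ is a symmetric monoidal double category.

\begin{lem}
\label{lem:black-morphisms}
If $(f,p,g) \maps M \to M'$ is a morphism, then
$f_* \oplus f_* \oplus g_* \oplus g_*$ maps $\blacksquare(M)$ into
$\blacksquare(M')$.
\end{lem}

\begin{proof}
The maps $f_*$ and $g_*$ are restrictions of $p_*$. By Lemma
\ref{lem:intertwine}, applying $p_*$ turns the equation $I + Hv = O$ into
$p_* I + H' p_* v = p_* O$, and the tuple $(P_S v, I, P_T v, O)$ into
$(P_{S'} p_* v, p_* I, P_{T'} p_* v, p_* O)$.
\end{proof}

Next comes the argument illustrated in the Introduction.

\begin{lem}
\label{lem:black-composition}
For $M = (S \to (X,H) \leftarrow T)$ and $N = (T \to (Y,G) \leftarrow U)$ we have
$\blacksquare(M \odot N) = \blacksquare(N) \circ \blacksquare(M)$.
\end{lem}

\begin{proof}
A function on $X$ and a function on $Y$ that agree on $T$ amount to one function
$w$ on $Z = X \cup Y$. So by Eq.\ \eqref{eq:black}, each of the two relations
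consists of the tuples $(P_S w, I, P_U w, O)$ for which $w \in \R^Z$,
$I \in \R^S$ and $O \in \R^U$ satisfy a certain condition:
\[
\begin{array}{ll}
\textrm{for } \blacksquare(M \odot N): & I + Hw = O - Gw ; \\[4pt]
\textrm{for } \blacksquare(N) \circ \blacksquare(M): &
I + Hw = J = O - Gw \quad \textrm{for some } J \in \R^T .
\end{array}
\]
But $I + Hw \in \R^X$ and $O - Gw \in \R^Y$. If these vectors are equal, they
lie in $\R^X \cap \R^Y = \R^T$ by Eq.\ \eqref{eq:intersection}. Thus the two
conditions are equivalent.
\end{proof}

We can now prove the theorem of Baez and Courser.

\begin{thm}
\label{thm:main}
There is a symmetric monoidal double functor
$\blacksquare \maps \MMark \to \LLinRel$ that sends:
\begin{enumerate}
\item a finite set $S$ to the vector space $\R^S \oplus \R^S$,
\item a function $f$ to the linear map $f_* \oplus f_*$,
\item an open Markov process $M$ to the linear relation $\blacksquare(M)$ of
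Def.\ \ref{defn:black},
\item a morphism $(f,p,g) \maps M \to M'$ to the unique 2-morphism from
$\blacksquare(M)$ to $\blacksquare(M')$ with vertical sides $\blacksquare(f)$
and $\blacksquare(g)$.
\end{enumerate}
\end{thm}

\begin{proof}
Items (i) and (ii) define a functor $\blacksquare_0 \maps \FinSet \to \FinVect$.
It preserves finite coproducts, so it is symmetric monoidal, with structure
isomorphisms $\{0\} \cong \blacksquare(\emptyset)$ and
\[ \phi \maps \blacksquare(S_1) \oplus \blacksquare(S_2) \to \blacksquare(S_1 + S_2),
\qquad ((v_1,I_1),(v_2,I_2)) \mapsto (v_1 + v_2, \, I_1 + I_2). \]

The 2-morphism in (iv) exists by Lemma \ref{lem:black-morphisms}. Horizontal
composites are preserved exactly, by Lemma \ref{lem:black-composition}. So are
horizontal identities, since for $u(S)$ Eq.\ \eqref{eq:black} gives the diagonal
$\{(v,I,v,I)\}$. We therefore take the comparison 2-morphisms for $\odot$ and
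$u$ to be identities.

The steady state equation of $M_1 + M_2$ splits into its components on $X_1$ and
on $X_2$, which are the steady state equations of $M_1$ and $M_2$. Hence
$\phi \oplus \phi$ maps $\blacksquare(M_1) \oplus \blacksquare(M_2)$ onto
$\blacksquare(M_1 + M_2)$, giving an invertible 2-morphism whose vertical sides
are $\phi$. Likewise $\{0\} \cong \blacksquare(\emptyset)$ gives an invertible
2-morphism for the tensor unit, as a zero space carries only one linear relation.

This supplies all the data. The remaining axioms are equations between
2-morphisms of $\LLinRel$, so by $(*)$ we may check them on vertical sides.
There, the axioms saying that (iii) and (iv) form a symmetric monoidal functor
become the same axioms for $\blacksquare_0$. The other axioms say that the
comparisons for $\odot$ and $u$ are coherent, natural, and compatible with the
monoidal structure. Globular 2-morphisms contribute only identities to vertical
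sides, so in each of these axioms both sides reduce to the same single map:
respectively an identity, a map $\blacksquare(f)$, or a structure isomorphism of
$\blacksquare_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} J.\ C.\ Baez and K.\ Courser, Coarse-graining open Markov processes,
\textsl{Theory Appl.\ Categ.} \textbf{33} (2018), 1223--1268. arXiv:1710.11343.

\bibitem{BFP} J.\ C.\ Baez, B.\ Fong and B.\ S.\ Pollard, A compositional
framework for Markov processes, \textsl{J.\ Math.\ Phys.} \textbf{57} (2016),
033301. arXiv:1508.06448.

\bibitem{BP} J.\ C.\ Baez and B.\ S.\ Pollard, A compositional framework for
reaction networks, \textsl{Rev.\ Math.\ Phys.} \textbf{29} (2017), 1750028.
arXiv:1704.02051.

\bibitem{Courser} K.\ Courser, A bicategory of decorated cospans,
\textsl{Theory Appl.\ Categ.} \textbf{32} (2017), 995--1027. arXiv:1605.08100.

\bibitem{CourserThesis} K.\ Courser, \textsl{Open Systems: A Double Categorical
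Perspective}, Ph.D.\ thesis, University of California, Riverside, 2020.
arXiv:2008.02394.

\bibitem{FS} B.\ Fong and M.\ Sarazola, A recipe for black box functors, 2018.
arXiv:1812.03601.

\bibitem{HS} L.\ W.\ Hansen and M.\ Shulman, Constructing symmetric monoidal
bicategories functorially, 2019. arXiv:1910.09240.

\bibitem{Patterson} E.\ Patterson, Structured and decorated cospans from the
viewpoint of double category theory, 2023. arXiv:2304.00447.

\bibitem{Shulman} M.\ Shulman, Constructing symmetric monoidal bicategories,
2010. arXiv:1004.0993.

\bibitem{TwoSided} The two-sided double category of elements and its role in
constructing double categories of decorated cospans, preprint, 2026.
arXiv:2612.28289.

\end{thebibliography}

\end{document}
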